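\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Aff}{\mathcal{A}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\pred}{pred}
\DeclareMathOperator{\vol}{vol}

\title{Multiclass Classification, Linear Discriminants,\\ Random Utility, and Surrogate Risk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the surrogate losses that are consistent for multiclass classification when the discriminant lies in a finite-dimensional linear model and the distribution is arbitrary. Duchi, Khosravi and Ruan left this setting open. For any number of classes and any positive misclassification costs, a bounded continuous loss of the score differences is consistent, allowing a fixed random shift of the scores at prediction time, if and only if two conditions hold after normalization. It must converge to the classification loss along a sequence of dilations, and it must dominate the expected classification loss of an additive random utility model. The same conditions characterize the calibrated losses that rank all feature representations as the classification loss does. They are necessary for consistency of the ordinary argmax rule, also for unbounded losses, and are sufficient for it when the loss is bounded and the noise is nondegenerate. We also find the best constant in a linear excess risk bound. For quantizers, the generalized entropy of a loss settles the corresponding questions. For linear models it does not: the expected error of the softmax rule is consistent, while that of the sparsemax rule, which has the same entropy, is inconsistent with four or more classes.
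\end{abstract}

\section{Introduction}

In multiclass classification we observe $X\in\mathcal X$ and predict a label $Y\in[k]=\{1,\dots,k\}$, where $k\ge2$. A discriminant $g:\mathcal X\to\R^k$ scores the classes, and the prediction is $\pred(g(X))$, where $\pred(\alpha)$ is the smallest index maximizing $\alpha_i$. Predicting $i$ when the label is $y$ costs $c_{yi}$, with $c_{yy}=0$ and $c_{yi}>0$ for $i\ne y$. The target loss and risk are
\[
 L_C(\alpha,y)=c_{y,\pred(\alpha)},\qquad R_C(g)=\E[L_C(g(X),Y)].
\]
The zero-one loss is the case $c_{yi}=1$ for $i\ne y$. Because $L_C$ is piecewise constant, one minimizes instead the risk $R_L(g)=\E[L(g(X),Y)]$ of a continuous surrogate $L$. The basic question is whether
\begin{equation}\label{eq:implication}
 R_L(g_n)\to\inf_{g\in\G}R_L(g)\quad\text{implies}\quad R_C(g_n)\to\inf_{g\in\G}R_C(g)
\end{equation}
for every distribution and every sequence $g_n$ in the class $\G$ being searched.

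When $\G$ contains all measurable functions, the answer is classification calibration \cite{Zhang04,BJM06,TB07}. Nguyen, Wainwright and Jordan \cite{NWJ09}, for $k=2$, and Duchi, Khosravi and Ruan \cite{DKR18}, for all $k$, treat classes in which a quantizer from a given family is followed by an arbitrary function. A calibrated loss is consistent for all such classes exactly when its generalized entropy, or pointwise Bayes risk, is a positive multiple of that of $L_C$ plus an affine function. Both theories rely on the freedom to choose the score separately at each point or on each cell.

Linear models lack this freedom. For a feature map $\phi:\mathcal X\to\R^p$ and a collection $\Phi$ of such maps, let
\[
 \G(\phi)=\{x\mapsto W\phi(x)+b\mid W\in\R^{k\times p},\ b\in\R^k\},\qquad \G(\Phi)=\bigcup_{\phi\in\Phi}\G(\phi).
\]
The second form covers variable selection and neural networks with an unconstrained last layer. In their concluding section, Duchi et al.\ \cite{DKR18} identify consistency over finite-dimensional spaces of discriminants as a longstanding problem that their theory does not reach. That problem is the subject of this paper.

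\subsubsection*{Outline and discussion of the results}

A \emph{surrogate} will mean a continuous loss $L:\R^k\times[k]\to\R$ that is bounded below and is unchanged when a constant is added to all scores. Adding a function of $y$ to $L$ does not affect \eqref{eq:implication}, so we always normalize $\inf_\alpha L(\alpha,y)=0$. We assume no convexity, monotonicity, symmetry, or regular behavior at infinity. Section~\ref{sec:models} collects basic properties of linear models, and Section~\ref{sec:results} states the main results. Theorems~\ref{thm:consistency} and~\ref{thm:equivalence} give the following counterpart of \cite[Corollary~1]{DKR18}.

\begin{corollary}\label{cor:main}
Let $L$ be a bounded surrogate that is calibrated for $L_C$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is a random vector $\zeta$ such that, for every distribution, every $\phi$, and every sequence $g_n\in\G(\phi)$,
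\[
 R_L(g_n)\to\inf_{\G(\phi)}R_L\quad\text{implies}\quad \E_\zeta R_C(g_n+\zeta)\to\inf_{\G(\phi)}R_C.
\]
\item[(b)] Statement (a) holds with $\G(\Phi)$ in place of $\G(\phi)$, for every collection $\Phi$.
\item[(c)] For every distribution, $\inf_{\G(\phi)}R_L$ and $\inf_{\G(\phi)}R_C$ put the feature maps $\phi$ in the same order.
\item[(d)] There are $a>0$, a random vector $\xi$, and numbers $\lambda_n\to\infty$ such that, for each $y$,
\begin{align}
 L(\alpha,y)&\ge a\,\E[L_C(\alpha+\xi,y)]&&\text{for every }\alpha,\label{eq:dominate}\\
 L(\lambda_n\alpha,y)&\to a\,L_C(\alpha,y)&&\text{for Lebesgue almost every }\alpha.\label{eq:limit}
\end{align}
\end{enumerate}
\end{corollary}

The rule $\pred(\alpha+\xi)$ is the additive random utility model of discrete choice \cite{McFadden81}. Smoothing the target by such noise, and possibly raising the result, is thus the only way to obtain a consistent surrogate.

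Implication \eqref{eq:implication} itself is the case $\zeta=0$ of (a). For this case (d) is necessary. It is sufficient when $\xi$ has an atom at the origin or has the origin in the interior of its support (Theorem~\ref{thm:argmax}). Some such proviso is needed (Example~\ref{ex:boundary}), and we do not identify the weakest one. However, every loss satisfying (d) meets the proviso after an arbitrarily small uniform perturbation. Proposition~\ref{prop:other} treats general vector spaces of discriminants and their convex subsets.

Earlier work gives negative results for convex losses and positive results for particular nonconvex ones. Convex margin losses fail for linear classifiers \cite{LS10,BLSS12}, although hinge losses remain consistent for certain constrained classes, including monotone ones \cite{KST21}. McAllester and Keshet \cite{MK11} prove consistency of the ramp and probit losses for linear predictors. Theirs is the closest positive result, and smoothing a classification criterion goes back at least to Horowitz \cite{Horowitz92}. The easy half of our characterization uses their dilation argument together with rounding at a random threshold, as in \cite{KKMS08}.

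The literature on $\mathcal H$-consistency treats realizable problems \cite{LS13,ZA20}, or proves excess risk bounds containing a minimizability gap \cite{AMMZ22,MMZ23,MZ26}. That gap need not vanish in a misspecified linear model, so these bounds do not decide \eqref{eq:implication}. Gopalan, Prabhakaran and Tankala \cite{GPT26} characterize the optimal rounding factor between two losses through their entropies. Here the rounded discriminant must stay in the model, and entropy no longer suffices. We know of no earlier characterization for linear models, and the necessity of (d) is our main contribution.

\paragraph{Notation}
Scores live in $V=\R^k/\R\mathbf 1$, with Lebesgue measure $\vol$, norm $\|\alpha\|=\max_i\alpha_i-\min_i\alpha_i$, and closed balls $B_r$ about $0$. We write $e_i$ for the $i$th basis vector and for its image in $V$. The set of scores with a unique maximizer is $V^\circ$. We let $c_i=(c_{yi})_{y}$ and $L(\alpha)=(L(\alpha,y))_y$, both in $\R^k$. The smallest and largest off-diagonal costs are $c_{\min}$ and $c_{\max}$. The generalized entropy of $L$ is $H(\pi)=\inf_\alpha\pi^TL(\alpha)$ for $\pi\in\R^k_+$. The loss is \emph{calibrated} if $\inf\{\pi^TL(\alpha)\mid\alpha_i=\max_j\alpha_j\}>H(\pi)$ whenever $\pi^Tc_i>\min_j\pi^Tc_j$.

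\section{Linear models and random utility losses}\label{sec:models}

Risks over $\G(\phi)$ depend only on the law of $(\phi(X),Y)$, and normalizing that law plays no role. We therefore call any finite measure $P$ on $E\times[k]$ a \emph{problem}, where $E$ is a finite-dimensional real vector space. Let $\Aff(E)$ be the space of affine maps $E\to V$, and put
\[
 R_L(g;P)=\int L(g(x),y)\,dP(x,y),\qquad R_L^*(P)=\inf_{g\in\Aff(E)}R_L(g;P).
\]
We define $R_C$ and $R_C^*$ in the same way, and omit $P$ when it is clear.

\begin{definition}
For a random element $\zeta$ of $V$, the surrogate $L$ is \emph{$\zeta$-consistent} if, for every problem and every sequence $g_n\in\Aff(E)$, the convergence $R_L(g_n)\to R_L^*$ implies $\E R_C(g_n+\zeta)\to R_C^*$. It is \emph{consistent} if this holds with $\zeta=0$.
\end{definition}

\begin{definition}
The surrogate $L$ is a \emph{random utility loss}, with scale $a>0$ and noise $\xi$, if \eqref{eq:dominate} holds and \eqref{eq:limit} holds for some $\lambda_n\to\infty$.
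\end{definition}

We use three elementary facts throughout.

First, the decision regions $\{x\mid\pred(g(x))=i\}$ of an affine map are convex.

Second, ties can be removed. If $D=\{u\in V\mid u_1>\dots>u_k\}$, then for each $\alpha$,
\begin{equation}\label{eq:ties}
 \alpha+u\in V^\circ\quad\text{and}\quad\pred(\alpha+u)=\pred(\alpha)\qquad\text{for all sufficiently small }u\in D.
\end{equation}

Third, problems can be placed side by side. Given $P$ and $Q$ with feature spaces $E$ and $E'$, the \emph{direct sum} $P\oplus Q$ has feature space $E\times E'\times\R$. It puts $P$ on the points $(x,0,0)$ and $Q$ on the points $(0,x',1)$. Affine maps on this space correspond linearly and bijectively to pairs in $\Aff(E)\times\Aff(E')$. Hence optimal risks add, and a sequence is minimizing for $P\oplus Q$ exactly when both of its components are minimizing.

The next lemma says that the predictions of an affine map determine the map up to scale.

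\begin{lemma}\label{lem:rigid}
Let $g^*\in\Aff(E)$ be surjective, and let $O\subset E$ be an open set containing a zero of $g^*$. Let $g_n\in\Aff(E)$, and suppose that for each $x$ in a dense subset of $O$ we have $\pred(g_n(x))=\pred(g^*(x))$ for all large $n$. Then $g_n/\lambda_n\to g^*$ for some numbers $\lambda_n>0$.
\end{lemma}

\begin{proof}
Fix a norm on $\Aff(E)$. For large $n$ the predictions of $g_n$ are not constant, so $g_n\ne0$. Choose $\lambda_n$ so that $g_n/\lambda_n$ has the same norm as $g^*$, and let $h$ be any limit point of $g_n/\lambda_n$.

Suppose $x\in O$ and $i$ maximizes $g^*(x)$. As $g^*$ is an open map, $x$ is a limit of points of the dense subset at which $i$ is the unique maximizer. Thus $i$ maximizes $h(x)$.

For $i\ne j$, the points of $O$ at which the maximizers of $g^*$ are exactly $i$ and $j$ form a nonempty relatively open subset of the hyperplane $\{g_i^*=g_j^*\}$. The affine function $h_i-h_j$ vanishes there. Hence
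\[
 h_i-h_j=\mu_{ij}(g_i^*-g_j^*),\qquad \mu_{ij}=\mu_{ji}\ge0.
\]
For distinct $i,j,l$, the functions $g_i^*-g_j^*$ and $g_j^*-g_l^*$ are linearly independent. The identity $h_i-h_l=(h_i-h_j)+(h_j-h_l)$ then gives $\mu_{ij}=\mu_{jl}=\mu_{il}$. So $h$ is a nonnegative multiple of $g^*$, and comparing norms gives $h=g^*$.
\end{proof}

\section{Comparison of losses over linear models}\label{sec:results}

\subsection{Consistency and universal equivalence}

Our first result needs no calibration hypothesis.

\begin{theorem}\label{thm:consistency}
If a surrogate $L$ is $\zeta$-consistent for some $\zeta$, then it is a random utility loss. Conversely, let $L$ be a bounded random utility loss with scale $a$ and noise $\xi$. Then for every problem and every affine $g$,
\begin{equation}\label{eq:transfer}
 R_L^*=aR_C^*\qquad\text{and}\qquad \E R_C(g+\xi)-R_C^*\le\frac1a\,\big(R_L(g)-R_L^*\big).
\end{equation}
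In particular, $L$ is $\xi$-consistent.
\end{theorem}

The proof of the first assertion uses only compactly supported problems of dimension $O(k)$. So neither heavy tails nor high dimension is responsible when a loss fails.

We next adapt the notion of universal equivalence of \cite{NWJ09,DKR18} from quantizers to feature maps.

\begin{definition}
The losses $L$ and $L_C$ are \emph{universally equivalent over linear models} if, for every distribution of $(X,Y)$ and all feature maps $\phi_1,\phi_2$,
\[
 \inf_{\G(\phi_1)}R_L\le\inf_{\G(\phi_2)}R_L\quad\text{if and only if}\quad\inf_{\G(\phi_1)}R_C\le\inf_{\G(\phi_2)}R_C.
\]
\end{definition}

\begin{theorem}\label{thm:equivalence}
A bounded calibrated surrogate is universally equivalent to $L_C$ over linear models if and only if it is a random utility loss.
\end{theorem}

Corollary~\ref{cor:main} follows. The two theorems give the equivalence of (a), (c) and (d), and (b) contains (a). Under (d), taking the infimum of the identity in \eqref{eq:transfer} over $\phi\in\Phi$ gives $\inf_{\G(\Phi)}R_L=a\inf_{\G(\Phi)}R_C$. Together with \eqref{eq:dominate}, this gives (b) with $\zeta=\xi$.

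This differs from the situation for quantizers. Every calibrated loss is consistent for each fixed quantizer, and further restrictions arise only in choosing among quantizers. A bounded loss that is consistent within each fixed linear model automatically chooses correctly among linear models.

\subsection{The unperturbed argmax and other classes of discriminants}

The random shift can often be omitted.

\begin{theorem}\label{thm:argmax}
Let $L$ be a bounded random utility loss with scale $a$.
\begin{enumerate}
\item[(i)] If the noise can be chosen with an atom at $0$, or with $0$ in the interior of its support in $V$, then $L$ is consistent.
\item[(ii)] Let $0<\rho\le1$. The bound
\[
 R_C(g)-R_C^*\le\frac1{a\rho}\,\big(R_L(g)-R_L^*\big)
\]
holds for all problems and all affine $g$ if and only if the noise can be chosen with $\Prob(\xi=0)\ge\rho$.
\end{enumerate}
\end{theorem}

The question in \cite{DKR18} also allows vector spaces without intercepts, and convex subsets of vector spaces. In such classes ties cannot always be removed. We therefore use the convention of \cite{DKR18} that charges the worst tied class,
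\[
 L_C^+(\alpha,y)=\max\{c_{yi}\mid\alpha_i=\max\nolimits_j\alpha_j\}.
\]

\begin{proposition}\label{prop:other}
Let $L$ be a surrogate, and consider implication \eqref{eq:implication} with target $L_C^+$, for all distributions.
\begin{enumerate}
\item[(i)] If it holds for every finite-dimensional vector space $\G$ of discriminants, then $L$ is a random utility loss and $L\ge aL_C^+$. Conversely, it holds for every vector space if $L$ is bounded and, for some $a>0$ and $\lambda_n\to\infty$, we have $L\ge aL_C^+$ and $L(\lambda_n\alpha)\to aL_C^+(\alpha)$ for every $\alpha$.
\item[(ii)] It fails for some line segment $\G$ of discriminants.
\end{enumerate}
\end{proposition}

Thus the noise is available only because of the intercepts, and no continuous loss serves all convex classes. We prove Theorem~\ref{thm:argmax} and Proposition~\ref{prop:other} in the appendices.

\subsection{Examples}

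\begin{example}[Ramp loss]
The loss $L^{\rm ramp}(\alpha,y)=\max_i\{\alpha_i+c_{yi}\}-\max_i\alpha_i$ of \cite{MK11} is bounded, dominates $L_C^+$, and converges to $L_C^+$ under dilation. It is a random utility loss with $a=1$ and $\xi=0$. If $L$ is any bounded random utility loss with scale $a$, then $L+\eps L^{\rm ramp}$ has scale $a+\eps$ and a noise with mass at least $\eps/(a+\eps)$ at $0$. It is therefore consistent for every $\eps>0$.
\end{example}

\begin{example}[Convex and robust losses]
A convex function satisfying \eqref{eq:limit} is nonincreasing along almost every ray from $0$. It is then bounded above, and hence constant. So no convex surrogate is consistent, for any $k$ and any costs.

Boundedness is no remedy. For zero-one costs, summing \eqref{eq:dominate} over $y$ gives
\begin{equation}\label{eq:sum}
 \sum_yL(\alpha,y)\ge a(k-1).
\end{equation}
Let $p_y(\alpha)=e^{\alpha_y}/\sum_je^{\alpha_j}$. The generalized cross-entropy $1-p_y(\alpha)^q$ with $0<q<1$ \cite{ZS18} and the squared error $\frac12\|p(\alpha)-e_y\|_2^2$ both satisfy \eqref{eq:limit} with $a=1$. Both violate \eqref{eq:sum} at $\alpha=0$, so both are inconsistent. For $k\ge3$, the sum of sigmoids $\sum_{j\ne y}(1+e^{\alpha_y-\alpha_j})^{-1}$ violates \eqref{eq:limit}, because its limit counts the classes ranked above $y$.
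\end{example}

\begin{example}[Losses from choice probabilities]
Take zero-one costs. Let $p$ be a continuous map from $V$ to the probability simplex with $p(\lambda\alpha)\to e_{\pred(\alpha)}$ as $\lambda\to\infty$ for $\alpha\in V^\circ$, and let $L(\alpha,y)=1-p_y(\alpha)$. Then $L$ has the same generalized entropy as the zero-one loss, so the two are universally equivalent for quantizers \cite{DKR18}. Equality holds in \eqref{eq:sum} with $a=1$, so any noise satisfying \eqref{eq:dominate} does so with equality. Hence $L$ is a random utility loss exactly when
\begin{equation}\label{eq:choice}
 p_y(\alpha)=\Prob(\pred(\alpha+\xi)=y)\quad\text{for some }\xi.
\end{equation}

The softmax satisfies \eqref{eq:choice} with independent Gumbel coordinates \cite{McFadden81}, and the multinomial probit does so with Gaussian ones. By Theorem~\ref{thm:argmax}, both give consistent losses.

Now let $p$ be the sparsemax, that is, Euclidean projection onto the simplex \cite{MA16}. Its loss is calibrated, since a class with maximal score receives probability at least $1/k$. Put $u_j=\alpha_1-\alpha_j$. Near $\alpha=(0,\frac1{k-1},\dots,\frac1{k-1})$,
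\[
 p_1(\alpha)=\frac1k\Big(1+\sum_{j\ge2}u_j\Big)_+.
\]
Under \eqref{eq:choice}, this would be the distribution function of $(\xi_j-\xi_1)_{j\ge2}$, whose mixed differences are nonnegative. For $k\ge4$, start where $1+\sum_ju_j=-h$ and take the mixed difference in $u_2,u_3,u_4$ with small step $h$. It equals $(2h-3h)/k<0$. So the sparsemax loss is inconsistent for $k\ge4$. The use of mixed derivatives to separate regularized choice from random utility is classical; see \cite{HS02}.
\end{example}

\begin{example}[The shift cannot always be omitted]\label{ex:boundary}
Take $k=2$ and zero-one costs. Let $L(\alpha,y)=\Prob(\pred(\alpha+\xi)\ne y)$, with $\xi_1-\xi_2$ uniform on $[-2,-1]\cup[1,2]$. This is a calibrated random utility loss. Put unit masses at $x=-3,-\frac12,\frac12,3$, with labels $2,1,2,1$. Then $R_L^*=R_C^*=1$. The discriminant with $g_1(x)-g_2(x)=x$ has $R_L(g)=1$ and $R_C(g)=2$.
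\end{example}

\section{Proof of Theorems~\ref{thm:consistency} and~\ref{thm:equivalence}}

\paragraph{Proof (if direction)}
Let $L$ be a bounded random utility loss. Since $g+t$ is affine for each $t\in V$, inequality \eqref{eq:dominate} gives
\[
 R_L(g)\ge a\,\E R_C(g+\xi)\ge aR_C^*.
\]
For the reverse inequality between optimal values, let $U$ have a density supported in $D$, and let $s>0$. For each $x$, the point $g(x)+sU$ almost surely avoids the null set in \eqref{eq:limit}. Bounded convergence gives
\[
 R_L^*\le\lim_n\E R_L\big(\lambda_n(g+sU)\big)=a\,\E R_C(g+sU).
\]
By \eqref{eq:ties}, the right side tends to $aR_C(g)$ as $s\downarrow0$. This proves \eqref{eq:transfer}, and with it $\xi$-consistency and universal equivalence.

\medskip
The other direction takes four steps. We first add observations of very small mass to a problem. They barely change the optimal surrogate risk, but a consistent loss must classify them correctly. This forces the optimal surrogate risk to be approached at infinity, in the direction of any optimal classifier we choose (Lemma~\ref{lem:pin}). Second, we tie the scale of one problem to that of a reference problem, which gives a formula for the optimal surrogate risk even though $L$ may oscillate at infinity (Lemma~\ref{lem:value}). Third, a small configuration of points identifies the coefficients in this formula with the costs (Lemma~\ref{lem:costs}). Finally, a minimax argument in the style of Blackwell \cite{Blackwell51} produces the noise (Lemma~\ref{lem:noise}).

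In Sections~\ref{sec:pin}--\ref{sec:costs}, $L$ is a $\zeta$-consistent surrogate, possibly unbounded. All problems there are compactly supported, so all risks are finite.

\subsection{Minimizing sequences with a prescribed direction}\label{sec:pin}

We begin by noting that
\begin{equation}\label{eq:kappa}
 \kappa:=\inf_\alpha\{L(\alpha,1)+L(\alpha,2)\}>0.
\end{equation}
Otherwise one sequence of constant discriminants $\alpha_n$ would be minimizing both for a point mass with label $1$ and for a point mass with label $2$. Then $\pred(\alpha_n+\zeta)$ would equal each of $1$ and $2$ with probability tending to one.

\begin{lemma}\label{lem:pin}
Let $Q$ be a compactly supported problem, and let $g^*$ be affine with $R_C(g^*;Q)=R_C^*(Q)$. There are affine $g_n$ and numbers $\lambda_n\to\infty$ such that
\[
 R_L(g_n;Q)\to R_L^*(Q)\qquad\text{and}\qquad g_n/\lambda_n\to g^*.
\]
\end{lemma}

\begin{proof}
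Fix $T$ with $\Prob(\|\zeta\|\le T)\ge\frac12$. We first find, for any such $Q$ and $g^*$, affine maps $g_n$, shifts $t_n\in B_T$, and numbers $\lambda_n>0$ with
\begin{equation}\label{eq:weakpin}
 R_L(g_n;Q)\to R_L^*(Q),\qquad (g_n+t_n)/\lambda_n\to g^*.
\end{equation}

Enlarge the feature space to $E\times V$, placing $Q$ on $E\times\{0\}$. Extend $g^*$ to the surjective map $\bar g(x,v)=g^*(x)+v$. Let $O$ be a bounded open ball containing a zero of $\bar g$. Let $\nu$ be the uniform distribution on $O$, with each point labeled by the prediction of $\bar g$.

Given $n$, choose an affine $h$ with $R_L(h;Q)\le R_L^*(Q)+1/n$, and then $\eps>0$ with $\eps R_L(h;\nu)\le1/n$. The problem $P=Q+\eps\nu$ satisfies $R_L^*(P)\le R_L^*(Q)+2/n$. As $\bar g$ makes no errors on $\nu$, we also have $R_C^*(P)=R_C^*(Q)$. Therefore every affine $g$ satisfies
\[
 R_C(g;P)-R_C^*(P)\ge\eps R_C(g;\nu).
\]
Now go far enough along a minimizing sequence for $R_L(\cdot\,;P)$. Since $L\ge0$ and $L$ is $\zeta$-consistent, we obtain $g_n$ with
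\[
 R_L(g_n;Q)\le R_L^*(Q)+3/n,\qquad \E R_C(g_n+\zeta;\nu)\le2^{-n}.
\]
Some $t_n\in B_T$ then has $R_C(g_n+t_n;\nu)\le2^{1-n}$. By the Borel--Cantelli lemma, at almost every point of $O$ the predictions of $g_n+t_n$ eventually agree with those of $\bar g$. Lemma~\ref{lem:rigid} and restriction to $E\times\{0\}$ give \eqref{eq:weakpin}.

It remains to make $\lambda_n$ large. By \eqref{eq:kappa} and uniform continuity on $B_{T+1}$, there is $r\in(0,1]$ such that
\begin{equation}\label{eq:apart}
 L(u-t,1)+L(u'-t,2)\ge\kappa/2\qquad\text{for }t\in B_T,\ u,u'\in B_r.
\end{equation}
Let $Q'$ be the problem on $\R$ with a unit mass at $x=y$ carrying label $y$, for $y=1,2$. Both of its optimal risks are zero. For $\delta>0$, the affine map $h^*$ with $h^*(y)=\delta e_y$ for $y=1,2$ minimizes its target risk.

Apply \eqref{eq:weakpin} to $Q\oplus Q'$ and $(g^*,h^*)$, obtaining pairs $(g_n,h_n)$. Then $g_n$ is minimizing for $Q$, and
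\[
 L(h_n(1),1)+L(h_n(2),2)\to0,\qquad h_n(y)=\lambda_n(\delta e_y+o(1))-t_n.
\]
By \eqref{eq:apart}, $\lambda_n\ge r/(2\delta)$ for all large $n$. Let $\delta\downarrow0$ and take a diagonal sequence. Along it $\lambda_n\to\infty$, so $t_n/\lambda_n\to0$.
\end{proof}

\subsection{A formula for the optimal surrogate risk}\label{sec:value}

For each $i$, the cone
\[
 K_i=\{\pi\in(0,\infty)^k\mid\pi^Tc_i<\pi^Tc_j\text{ for all }j\ne i\}
\]
is open and nonempty. The entropy $H$ is finite and concave, so we may fix $\pi^i\in K_i$ at which it is differentiable. Put $\ell_i=\nabla H(\pi^i)\in\R^k$, with coordinates $\ell_i(y)$. Then
\begin{equation}\label{eq:gradient}
 (\pi^i)^TL(\alpha_n)\to H(\pi^i)\quad\text{implies}\quad L(\alpha_n)\to\ell_i.
\end{equation}
Indeed, the vectors $L(\alpha_n)$ are bounded because $L\ge0$ and $\pi^i>0$. Any limit point $\ell$ has $\pi^T\ell\ge H(\pi)$ for all $\pi$, with equality at $\pi^i$. So it is a supergradient of $H$ at $\pi^i$, and equals $\ell_i$.

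We also need a fact about changes of variables. If $A\subset V$ is bounded and convex, $S_n\to\id$ are affine maps of $V$, and the sets $A_n$ are measurable, then
\begin{equation}\label{eq:change}
 \vol(A\cap A_n)\to0\quad\text{if and only if}\quad\vol(A\cap S_n^{-1}A_n)\to0.
\end{equation}
This holds because the Jacobian of $S_n$ tends to $1$ and $\vol(S_nA\,\triangle\,A)\to0$.

\begin{lemma}\label{lem:value}
There are $\lambda_n\to\infty$ with $L(\lambda_nv)\to\ell_{\pred(v)}$ for almost every $v\in V$. Moreover, if $Q$ is finitely supported and the affine map $g$ minimizes $R_C(\cdot\,;Q)$, then
\begin{equation}\label{eq:value}
 R_L^*(Q)=\int\ell_{\pred(g(x))}(y)\,dQ(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For $r>0$, define a reference problem $Q_r$ as follows. The variable $v$ has Lebesgue measure on $B_r$, the feature is $(v,e_{\pred(v)})\in V\times\R^k$, and the labels have weights $\pi^{\pred(v)}$. The second feature permits a separate constant score on each region $B_{r,i}=\{v\in B_r\mid\pred(v)=i\}$. Hence
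\[
 R_L^*(Q_r)=\int_{B_r}H(\pi^{\pred(v)})\,dv.
\]
The map $h^*(v,z)=v$ minimizes the target risk pointwise.

Suppose $h_n$ is minimizing for $R_L(\cdot\,;Q_r)$ and $h_n/\lambda_n\to h^*$. On $B_{r,i}$, the score of $h_n$ is $\lambda_nS_{n,i}(v)$ for affine maps $S_{n,i}\to\id$. The nonnegative functions $(\pi^i)^TL(\lambda_nS_{n,i}(v))-H(\pi^i)$ tend to zero in $L^1(B_{r,i})$. By \eqref{eq:gradient} and \eqref{eq:change},
\begin{equation}\label{eq:measure}
 L(\lambda_nv)\to\ell_{\pred(v)}\quad\text{in measure on }B_r.
\end{equation}
Lemma~\ref{lem:pin} supplies such sequences with $\lambda_n\to\infty$, for every $r$. So for each integer $m$ we may choose $\lambda\ge m$ such that $L(\lambda v)$ is within $1/m$ of $\ell_{\pred(v)}$ on $B_m$, outside a set of volume at most $2^{-m}$. The first assertion follows from the Borel--Cantelli lemma.

Now let $Q$ and $g$ be as stated. By \eqref{eq:ties}, we may assume $g(x)\in V^\circ$ at each of the finitely many feature points $x$. Choose $s>0$ so that $\pred(g(x)+v)=\pred(g(x))$ for all these $x$ and all $v\in B_s$. By the first assertion, for almost every $v\in B_s$ the risk of $\lambda_n(g+v)$ converges to the right side of \eqref{eq:value}. This proves the inequality ``$\le$''.

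For the reverse inequality, form $\tilde Q$ from $Q$ by appending an independent feature $v$ that is uniform on $B_s$. Conditioning on $v$ shows that neither optimal risk changes. The map $\tilde g(x,v)=g(x)+v$ minimizes the target risk. Take $r>s+\max_x\|g(x)\|$, and apply Lemma~\ref{lem:pin} to $\tilde Q\oplus Q_r$ and $(\tilde g,h^*)$. We obtain a single sequence of scales $\lambda_n$ for which \eqref{eq:measure} holds and for which there are affine $\tilde g_n$ with
\[
 R_L(\tilde g_n;\tilde Q)\to R_L^*(Q),\qquad\tilde g_n/\lambda_n\to\tilde g.
\]
For each $x$, \eqref{eq:measure} shows that $L(\lambda_n(g(x)+v))\to\ell_{\pred(g(x))}$ in measure on $B_s$. The affine maps $v\mapsto\tilde g_n(x,v)/\lambda_n-g(x)$ tend to the identity. So by \eqref{eq:change}, $L(\tilde g_n(x,v))$ has the same limit in measure. Fatou's lemma gives the inequality ``$\ge$''.
\end{proof}

\subsection{Identifying the costs}\label{sec:costs}

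\begin{lemma}\label{lem:costs}
There is $a>0$ such that $\ell_i=ac_i$ for every $i$.
\end{lemma}

\begin{proof}
Fix $i$ and indices $j,j'\ne i$, possibly equal. Take distinct collinear feature points $x,x',x''$, with $x'$ the midpoint of $x$ and $x''$. We introduce the following labeled points, called anchors:
\begin{itemize}
\item the point $x''$ with label $i$;
\item for each $l\notin\{i,j\}$, the points $x+u$ and $x+2u$ with labels $j$ and $l$;
\item for each $l\notin\{i,j'\}$, the points $x'+u$ and $x'+2u$ with labels $j'$ and $l$.
\end{itemize}
Each pair of anchors uses its own new coordinate direction $u$.

Suppose an affine map classifies all anchors correctly. Decision regions are convex, so it predicts $i$ or $j$ at $x$, and $i$ or $j'$ at $x'$. If it predicts $i$ at $x$, it must also predict $i$ at $x'$. The only possible pairs of predictions at $(x,x')$ are thus $(i,i)$, $(j,j')$ and $(j,i)$.

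The first two pairs occur. For them, take $(g(x),g(x'))$ to be
\[
 (2e_i+e_j,\ 4e_i+e_{j'})\qquad\text{and}\qquad(e_j-4e_i,\ e_{j'}),
\]
respectively. In both cases $g(x'')=2g(x')-g(x)$ predicts $i$. Along the direction attached to $x$ and $l$, give $g$ the slope $\frac34e_l-10\sum_{m\ne j,l}e_m$. This classifies both anchors on that line correctly. The same formula with $j'$ in place of $j$ works at $x'$.

Give the labels at $x$ and $x'$ weights $\pi,\pi'\in(0,\infty)^k$ satisfying
\[
 \pi^T(c_j-c_i)=1=\pi'^T(c_i-c_{j'}).
\]
Such weights exist because the off-diagonal costs are positive. Give the anchors so much mass that every minimizer of the target risk classifies them correctly. The pairs $(i,i)$ and $(j,j')$ have equal cost, and $(j,i)$ costs one more. Both maps above are therefore optimal. Comparing \eqref{eq:value} for the two yields
\[
 \pi^T(\ell_j-\ell_i)=\pi'^T(\ell_i-\ell_{j'}).
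\]
Fix $j'$ and $\pi'$, and call the right side $a_i$. By homogeneity, $\pi^T(\ell_j-\ell_i)=a_i\pi^T(c_j-c_i)$ for $\pi$ in a nonempty open cone. Hence $\ell_j-\ell_i=a_i(c_j-c_i)$ for every $j\ne i$. As $c_i\ne c_j$, exchanging $i$ and $j$ shows that all the $a_i$ have a common value $a$.

Formula \eqref{eq:value} for a point mass with label $y$ gives $\ell_y(y)=0$. Thus $\ell_i(y)=ac_{yi}$. Finally, $\ell_1$ is a limit of vectors $L(\alpha)$, so \eqref{eq:kappa} gives $ac_{21}\ge\kappa>0$.
\end{proof}

\subsection{Constructing the noise}

The next lemma does not assume consistency. Its parameter $\rho$ is needed for Theorem~\ref{thm:argmax}.

\begin{lemma}\label{lem:noise}
Let the surrogate $L$ satisfy \eqref{eq:limit} with $a=1$, and let $0\le\rho<1$. Suppose every finitely supported problem $Q$ on $V\times[k]$ satisfies
\[
 \rho R_C(\id;Q)+(1-\rho)R_C^*(Q)\le R_L(\id;Q).
\]
Then \eqref{eq:dominate} holds with $a=1$ for some $\xi$ with $\Prob(\xi=0)\ge\rho$.
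\end{lemma}

\begin{proof}
Put $f=(L-\rho L_C)/(1-\rho)$, so that $R_C^*(Q)\le\int f\,dQ$. For $\eps\ge0$, let
\[
 M_\eps(\alpha,y)=\min\{c_{yi}\mid\alpha_i\ge\max\nolimits_j\alpha_j-\eps\}.
\]
These functions are lower semicontinuous and increase to $M_0$ as $\eps\downarrow0$. Also, $M_0=L_C$ on $V^\circ$. Choose a dense sequence $\beta_1,\beta_2,\dots$ in $V$ of points at which \eqref{eq:limit} holds for all $y$. Then
\begin{equation}\label{eq:free}
 f(\lambda_n\beta_l,\pred(\beta_l))\to0\quad\text{as }n\to\infty,\text{ for each }l.
\end{equation}

We first replace general affine maps by translations. We claim that for each finitely supported $Q$ and each $\eps>0$,
\begin{equation}\label{eq:shift}
 \min_{t\in V}\int M_\eps(\alpha+t,y)\,dQ(\alpha,y)\le\int f\,dQ.
\end{equation}
Given $m$, form $Q_m$ by adding to $Q$ mass $m$ at each of the points $(\lambda\beta_l,\pred(\beta_l))$, $l\le m$. By \eqref{eq:free}, we can choose $\lambda=\lambda(m)>0$ so that $\int f\,dQ_m\le\int f\,dQ+1/m$. Let $g_m$ minimize $R_C(\cdot\,;Q_m)$; a minimizer exists because this risk takes finitely many values. Then
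\[
 R_C(g_m;Q_m)\le\int f\,dQ+1/m,
\]
so for large $m$ the map $g_m$ classifies all added points correctly.

Apply Lemma~\ref{lem:rigid} to the maps $\beta\mapsto g_m(\lambda(m)\beta)$ and $g^*=\id$. After multiplying $g_m$ by a positive number, we get $g_m(\alpha)=W_m\alpha+t_m$ with $W_m\to\id$. For large $m$ we have $\|W_m\alpha-\alpha\|\le\eps$ on the support of $Q$, and there $M_\eps(\alpha+t_m,y)\le L_C(g_m(\alpha),y)$. Letting $m\to\infty$ proves \eqref{eq:shift}.

Next, let $A_m$ be increasing finite sets whose union $A$ is dense and contains every point $\lambda_n\beta_l$. As $t$ varies, the restriction of $M_{1/m}(\cdot+t,\cdot)$ to $A_m\times[k]$ ranges over finitely many functions. By \eqref{eq:shift} and the minimax theorem for finite games, there is a random vector $\xi_m$ with
\[
 \E M_{1/m}(\alpha+\xi_m,y)\le f(\alpha,y)\qquad\text{for all }(\alpha,y)\in A_m\times[k].
\]
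These random vectors are tight. Indeed, given $y$ and $\delta>0$, \eqref{eq:free} provides $\alpha\in A$ with $f(\alpha,y)\le\delta c_{\min}$. For large $m$ it follows that
\[
 \Prob\big(\max\nolimits_j\xi_{m,j}-\xi_{m,y}>\|\alpha\|+1\big)\le\delta,
\]
and a union bound over $y$ controls $\|\xi_m\|$.

Let $\xi'$ be a weak limit point of $\xi_m$. By lower semicontinuity and the portmanteau theorem, $\E M_\eps(\alpha+\xi',y)\le f(\alpha,y)$ for all $\alpha\in A$ and $\eps>0$. Since $f$ is continuous on $V^\circ$, Fatou's lemma extends this inequality to all $\alpha\in V^\circ$. Monotone convergence extends it to $\eps=0$. By Fubini's theorem, for almost every $\alpha$ we have $\alpha+\xi'\in V^\circ$ almost surely. Therefore
\[
 \E L_C(\alpha+\xi',y)\le f(\alpha,y)
\]
for almost every $\alpha$. Any $\alpha$ is a limit of such points of the form $\alpha+u$ with $u\in D$. By \eqref{eq:ties} and bounded convergence, both sides converge as $u\to0$, so the inequality holds everywhere. Take $\xi=0$ with probability $\rho$, and $\xi=\xi'$ otherwise.
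\end{proof}

\subsection{Completing the proofs}

\paragraph{Theorem~\ref{thm:consistency}}
Let $L$ be $\zeta$-consistent. Lemmas~\ref{lem:value} and~\ref{lem:costs} give \eqref{eq:limit}. They also give $R_L^*(Q)=aR_C^*(Q)$ for every finitely supported $Q$. Lemma~\ref{lem:noise}, applied to $L/a$ with $\rho=0$, gives \eqref{eq:dominate}. \qed

\paragraph{Theorem~\ref{thm:equivalence}}
Let $L$ be calibrated and universally equivalent to $L_C$ over linear models. Consider any two problems $P$ and $Q$. A problem with feature $e_y$ at label $y$ has both optimal risks equal to zero. By taking direct sums with such problems, we can give $P$ and $Q$ the same nonzero label marginal without changing their optimal risks. After normalizing, draw their two features independently given the label. This realizes them as two feature maps on one distribution. Hence
\[
 R_L^*(P)\le R_L^*(Q)\quad\text{if and only if}\quad R_C^*(P)\le R_C^*(Q).
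\]
Fix $Q$ with $R_C^*(Q)=1$, and put $a=R_L^*(Q)$. Comparison with the zero measure gives $a>0$. Comparison of $P$ with $R_C^*(P)\,Q$ gives $R_L^*(P)=aR_C^*(P)$ for every $P$. In particular $H(\pi)=a\min_i\pi^Tc_i$. So \eqref{eq:gradient}, whose proof did not use consistency, holds with $\ell_i=ac_i$.

Now consider the problem in which $v$ has Lebesgue measure on $B_r$, the labels have weights $\pi^{\pred(v)}$, and the only feature is $v$. The identity minimizes the target risk pointwise. Thus
\[
 R_L^*=aR_C^*=\int_{B_r}H(\pi^{\pred(v)})\,dv.
\]
Along a suitable minimizing sequence $g_n$, the pointwise excess surrogate risk therefore tends to zero almost everywhere on $B_r$. At such points $L(g_n(v))\to aL_C(v)$ by \eqref{eq:gradient}, and calibration gives $\pred(g_n(v))=\pred(v)$ for large $n$.

Lemma~\ref{lem:rigid} provides $\lambda_n>0$ with $g_n/\lambda_n\to\id$. By \eqref{eq:change}, applied on each $B_{r,i}$, we get $L(\lambda_nv)\to aL_C(v)$ in measure on $B_r$. We must have $\lambda_n\to\infty$, since otherwise $L_C$ would agree almost everywhere on $B_r$ with a continuous function. The diagonal argument of Lemma~\ref{lem:value} gives \eqref{eq:limit}, and Lemma~\ref{lem:noise} gives \eqref{eq:dominate}. \qed

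\section{Discussion}

Three questions remain. The first is to decide exactly which random utility losses are consistent for the unperturbed argmax when no admissible noise meets the hypothesis of Theorem~\ref{thm:argmax}(i). The second concerns approximate consistency. Our necessity proof uses observations of arbitrarily small mass, so it does not say how large the excess risk of a loss that violates \eqref{eq:dominate} slightly can be. The third is computational. By \eqref{eq:transfer}, a bounded consistent surrogate has the same optimal value as the target, up to scale, and that value is NP-hard to compute already for halfspaces \cite{GR09}. The freedom that remains lies in the law of the noise and in the slack in \eqref{eq:dominate}. It would be useful to know which choices make local optimization reliable for realistic distributions.

\appendix

\section{Proof of Theorem~\ref{thm:argmax}}

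We start with (ii). Since $R_L^*=aR_C^*$, the stated bound is equivalent to
\[
 \rho R_C(g)+(1-\rho)R_C^*\le R_L(g)/a.
\]
This follows from \eqref{eq:dominate} if $\Prob(\xi=0)\ge\rho$. For $\rho<1$, the converse is Lemma~\ref{lem:noise}. For $\rho=1$, point masses give $L\ge aL_C$, so we may take $\xi=0$. This also proves (i) when there is an atom at $0$.

Now suppose $0$ is interior to the support of $\xi$. Fix a problem $P$, and let $R_L(g_n)\to R_L^*$. It suffices to show that every subsequence has a further subsequence along which $R_C(g_n)\to R_C^*$. The difficulty is that scores may approach a tie on a set of positive mass, where a continuous loss cannot detect how the tie is broken.

By \eqref{eq:transfer}, we may pass to a subsequence along which
\begin{equation}\label{eq:ae}
 R_C(g_n+t)\to R_C^*\quad\text{for almost every $t$ under the law of $\xi$.}
\end{equation}
We may also assume that $\Lambda(g_n)$ converges in $[-\infty,\infty]$ for every linear functional $\Lambda$ on $\Aff(E)$. To see this, use induction on the dimension. If a subsequence is bounded, take a convergent one. Otherwise, pass to a subsequence whose normalized terms converge to some $u\ne0$. Functionals that do not vanish at $u$ then tend to $\pm\infty$, and the others are functionals on the quotient by $\R u$.

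Define the set of asymptotically leading classes
\[
 S(x)=\{i\mid\lim\nolimits_n(g_{n,i}(x)-g_{n,j}(x))\ge0\text{ for all }j\}.
\]
It is nonempty, because some class is a maximizer infinitely often. Score differences within $S(x)$ tend to zero. The smallest limiting lead $\Delta(x)$ of a class in $S(x)$ over a class outside it is positive; we set $\Delta(x)=\infty$ if $S(x)=[k]$. For a measurable rule $\sigma:E\to[k]$, write $R(\sigma)=\int c_{y,\sigma(x)}\,dP$. Let
\[
 \bar R=\int\frac1{|S(x)|}\sum_{i\in S(x)}c_{yi}\,dP(x,y)
\]
be the risk of guessing uniformly in $S(x)$.

\paragraph{Step 1: $\bar R\le R_C^*$.}
For a permutation $\tau$ of $[k]$, let $\sigma^\tau(x)$ be the element $i\in S(x)$ with the smallest $\tau(i)$. Given $\eps>0$, consider the open set of $t$ with $\|t\|<\eps$ and $t_i>t_j$ whenever $\tau(i)<\tau(j)$. It has positive probability under $\xi$, so it contains a $t$ satisfying \eqref{eq:ae}. If $\Delta(x)>\eps$, then $\pred(g_n(x)+t)=\sigma^\tau(x)$ for large $n$. Hence
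\[
 R(\sigma^\tau)\le R_C^*+c_{\max}P(\Delta\le\eps).
\]
Let $\eps\downarrow0$ and average over $\tau$.

\paragraph{Step 2: permuting the vanishing part of the scores.}
The functionals $\Lambda$ with $\Lambda(g_n)\to0$ form a vector space. Let $N\subset\Aff(E)$ be their common kernel. Using any inner product, write $g_n=h_n+r_n$ with $h_n\in N$ and $r_n\perp N$. These functionals separate the points of the finite-dimensional space $N^\perp$, so $r_n\to0$. For each $x$, the coordinates of $h_n(x)$ indexed by $S(x)$ are exactly equal.

For a permutation $\tau$ and $s\ge0$, define an affine map by
\[
 g^{\tau,s}_{n,i}(x)=h_{n,i}(x)+r_{n,\tau(i)}(x)-s\,\tau(i).
\]
Let $\sigma_n^\tau(x)$ be the element $i\in S(x)$ that maximizes $r_{n,\tau(i)}(x)$, with ties going to the smallest $\tau(i)$. Let $G_n^\tau$ be the set of $x$ for which all maximizers of $g_n^{\tau,0}(x)$ lie in $S(x)$. Since $r_n\to0$ and $\Delta>0$, the complement of $G_n^\tau$ has mass tending to zero. For $x\in G_n^\tau$ we have $\pred(g_n^{\tau,s}(x))=\sigma_n^\tau(x)$ for all sufficiently small $s>0$. Each $g_n^{\tau,s}$ has target risk at least $R_C^*$. Letting $s\downarrow0$ and then $n\to\infty$ gives
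\[
 \liminf_nR(\sigma_n^\tau)\ge R_C^*\qquad\text{for every }\tau.
\]

If $\tau$ is uniformly random, then $\sigma_n^\tau(x)$ is uniform on $S(x)$. So the average of $R(\sigma_n^\tau)$ over the $k!$ permutations is $\bar R$, which is at most $R_C^*$ by Step 1. Consequently $R(\sigma_n^\tau)\to R_C^*$ for every $\tau$. When $\tau$ is the identity, $\sigma_n^\tau(x)=\pred(g_n(x))$ on $G_n^\tau$. Hence $R_C(g_n)\to R_C^*$. \qed

\section{Proof of Proposition~\ref{prop:other}}

\paragraph{Part (i).}
For the converse assertion, dilation and bounded convergence show that the optimal $L$-risk is at most $a$ times the optimal $L_C^+$-risk. Together with $L\ge aL_C^+$, this gives \eqref{eq:implication}.

For the direct assertion, note that $L_C\le L_C^+$. By \eqref{eq:ties}, the two losses have the same optimal risk over each linear model. So $L$ is consistent, and it is a random utility loss by Theorem~\ref{thm:consistency}. Rescale so that $a=1$. We have $L(0,1)>0$, because the score $0$ is not optimal for $L_C^+$ when the label is always $1$.

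By continuity, it suffices to prove $L\ge L_C$ on $V^\circ$. Suppose instead that $L(\alpha,y)<L_C(\alpha,y)-3\delta$ for some $\alpha\in V^\circ$, some $y$, and some $\delta>0$. Choose $N$ with $Nc_{\min}>c_{\max}$ and $NL(0,1)>2c_{\max}$. By \eqref{eq:limit}, choose $\beta\in V^\circ$ with $\pred(\beta)=1$ and $NL(\beta,1)\le\delta/2$. Given $M>1$, choose $\eps>0$ with $\eps L((1-M)\beta,1)\le\delta$.

Consider four points with labels $y,1,1,1$ and masses $1,N,N,\eps$. Take the vector space of discriminants whose scores at these points are
\[
 s\alpha,\qquad s\beta,\qquad s'\beta,\qquad(s-Ms')\beta,\qquad\text{for }(s,s')\in\R^2.
\]
The target risk takes finitely many values and is minimized exactly when $s>Ms'>0$. So every minimizing sequence for $L$ eventually lies in this cone. At $s=s'=1$, the surrogate risk is less than $L_C(\alpha,y)-\delta$. Hence there are $s>Ms'>0$ with
\[
 L(s\alpha,y)+NL(s'\beta,1)<L_C(\alpha,y)-\delta.
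\]
In particular $L(s'\beta,1)<L(0,1)/2$. By continuity, $s'\ge s_0$ for some $s_0>0$ that does not depend on $M$. Thus $s>Ms_0$. On the other hand, \eqref{eq:dominate} gives $\liminf_{s\to\infty}L(s\alpha,y)\ge L_C(\alpha,y)$. This is a contradiction for large $M$.

\paragraph{Part (ii).}
Suppose \eqref{eq:implication} holds for every segment. Let $\alpha,\alpha'\in V^\circ$ have the same maximizer, and fix $y$ and $\delta\in(0,1)$. Take two points with labels $y,1$ and masses $1,\eps$, and the segment of discriminants with scores
\[
 (1-s)\alpha+s\alpha',\qquad(s-1+\delta)e_1,\qquad\text{for }s\in[0,1].
\]
The target risk is minimized exactly when $s>1-\delta$. A minimizer of the surrogate risk exists by compactness, and it must satisfy this inequality. Compare it with $s=0$, and let $\eps\downarrow0$ and then $\delta\downarrow0$. This gives $L(\alpha',y)\le L(\alpha,y)$. By symmetry, $L(\cdot,y)$ is constant on each open decision region, and by continuity it is constant on $V$. But then every $s\in[0,1]$ minimizes the surrogate risk, a contradiction. \qed

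\end{document}
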